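\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def \R {\mathbb{R}}
\def \dist {\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Singular absorptions via cones]{A short proof of optimal regularity for the infinity Laplacian with singular absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ara\'ujo and S\'a on the optimal regularity of limit solutions of $\Delta_\infty u=u^{-\gamma}$ along the free boundary. It consists of testing the equation once, with a power of a cone. The resulting constant is sharp and depends only on $\gamma$. We also give a short proof of nondegeneracy.
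\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the rate at which solutions of a singular absorption equation leave their zero set, when the diffusion is given by the infinity Laplacian
$$
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle .
$$
The operator comes from the Lipschitz extension problem \cite{A,J}. Crandall, Evans and Gariepy \cite{CEG} characterized infinity harmonic functions by comparison with cones, and Bhattacharya \cite{B} used the distance as a test function to give an elementary proof of the Harnack inequality. For the inhomogeneous equation we refer to \cite{LW}, and to \cite[Theorem 7.1]{BM} for a Harnack inequality with bounded right-hand side.

Sharp growth rates are known in several free boundary problems for this operator. The exponent is $4/3$ in the obstacle problem \cite{RTU}, and $4/(3-m)$ for $\Delta_\infty u=u_+^m$ with $0\leq m<3$ \cite{ALT}. For $0<m<3$, Chen and Jiang \cite{CJ} recently obtained the best constant by comparison with a radial barrier.

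Here we consider the singular range, that is, nonnegative solutions of
\begin{equation}\label{P0}
\left\{
\begin{array}{rcll}
\Delta_\infty u &=& u^{-\gamma} & \mbox{in } \Omega\cap\{u>0\},\\[0.1cm]
u&=&\varphi & \mbox{on } \partial\Omega,
\end{array}
\right.
\end{equation}
where $0\leq\gamma<1$, $\Omega\subset\R^n$ is a bounded domain and $\varphi\geq0$. With the Laplacian in place of $\Delta_\infty$, this is the Alt--Phillips problem \cite{AP,P}; a recent short treatment of its minimizers is \cite{M}. Uniformly elliptic nonvariational operators were studied in \cite{AT}, and the introduction of \cite{KU} describes later elliptic and parabolic work.

The optimal regularity for \eqref{P0} is due to Ara\'ujo and S\'a \cite[Theorem 1]{AS}. To our knowledge, theirs is the only proof available for $0<\gamma<1$. It has two stages. The Ishii--Lions method of doubling variables \cite{IL} gives H\"older estimates for a power of the solution, and hence every growth exponent below the optimal one. The endpoint is then reached through a blow-up argument, which relies on compactness and on a Hopf lemma. Our purpose is to replace both stages by one application of the definition of viscosity supersolution.

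\subsection*{Main ideas and results}
We work with the penalization of \cite{AS}. Set
\begin{equation}\label{alpha}
\alpha:=\frac{4}{3+\gamma}>1,
\qquad
C_\alpha:=\big(\alpha^3(\alpha-1)\big)^{-\frac{1}{3+\gamma}} .
\end{equation}
Fix $\delta>0$ and a Lipschitz function $\mathcal B:\R\to[0,1]$ equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. With $\mathcal B_\varepsilon(s):=\mathcal B(s/\varepsilon^\alpha)$, consider
\begin{equation}\label{Pe}\tag{$P_\varepsilon$}
\left\{
\begin{array}{rcll}
\Delta_\infty u &=& \mathcal B_\varepsilon(u)\,u^{-\gamma} & \mbox{in } \Omega,\\[0.1cm]
u&=&\varphi & \mbox{on } \partial\Omega,
\end{array}
\right.
\end{equation}
the right-hand side being zero wherever $\mathcal B_\varepsilon(u)=0$. A \emph{limit solution} of \eqref{P0} is a locally uniform limit in $\Omega$ of viscosity solutions $u_\varepsilon\in C(\overline\Omega)$ of \eqref{Pe}, along a sequence $\varepsilon\to0$. The limits of minimal Perron solutions constructed in \cite{AS} are of this kind, but minimality plays no role below.

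\begin{theorem}[Optimal regularity along the free boundary]\label{mainthm}
Let $u$ be a limit solution of \eqref{P0}, let $x_0\in\partial\{u>0\}\cap\Omega$, and put $R:=\frac12\dist(x_0,\partial\Omega)$. Then
\begin{equation}\label{growth}
\sup_{B_r(x_0)}u\leq C_\alpha\, r^\alpha\qquad\mbox{for } 0<r\leq R.
\end{equation}
Moreover, $u$ is differentiable at $x_0$ with $Du(x_0)=0$, and $u$ is $C^{1,\frac{1-\gamma}{3+\gamma}}$ at $x_0$: for $y\in B_R(x_0)$,
\begin{equation}\label{C1}
0\leq u(y)\leq C_\alpha|y-x_0|^{1+\frac{1-\gamma}{3+\gamma}}
\quad\mbox{and}\quad
|Du(y)|\leq\alpha C_\alpha|y-x_0|^{\frac{1-\gamma}{3+\gamma}},
\end{equation}
the second bound holding whenever $Du(y)$ exists.
\end{theorem}

For $\Omega'\Subset\Omega$, this gives \cite[Theorem 1]{AS} with $C=C_\alpha$ and $r_0=\frac12\dist(\Omega',\partial\Omega)$. In particular, neither constant depends on the dimension or on $\|u\|_{L^\infty(\Omega)}$.

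The idea is to write a positive supersolution as $C_\alpha v^\alpha$. The equation then forbids a cone of slope larger than one to touch $v$ from below, except at its vertex. Sliding such a cone upwards gives a Lipschitz estimate for $v$, and Theorem \ref{mainthm} is this estimate read at a zero of the limit.

The ingredients have a history. The power $u^{1/\alpha}$ is the auxiliary function of \cite{AT,AS}, and the cone argument is modelled on \cite{B,CEG}. The closest earlier proof is that of \cite[Theorem 3.1]{CJ}, which uses the same radial profile for the absorption $u_+^m$. That proof invokes the comparison principle of \cite{ALT}, which rests on the absorption being nondecreasing and does not apply to \eqref{Pe}. We avoid comparison by adding constants to the cone \emph{before} raising it to the power $\alpha$. The test function and the solution then take the same value at the contact point, so that monotonicity is irrelevant. An affine change of $u_\varepsilon$ keeps the contact point away from the zero level.

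For completeness we also prove the second main result of \cite{AS}, stated there for limits of minimal solutions. It is not used in the proof of Theorem \ref{mainthm}.

\begin{theorem}[Nondegeneracy]\label{nondeg}
Let $u$ be a limit solution of \eqref{P0} and let $x_0\in\overline{\{u>0\}}\cap\Omega$. Then
$$
\sup_{B_r(x_0)}u\geq \tfrac12\, r^\alpha\qquad\mbox{for } 0<r<\dist(x_0,\partial\Omega).
$$
\end{theorem}

Section \ref{secpos} reduces \eqref{Pe} to an inequality in which $\varepsilon$ does not appear, and Section \ref{seccone} contains the cone argument. Both theorems are proved in Section \ref{seclimit}. In Section \ref{secopt} we show that \eqref{growth} is always an equality.

\subsection*{Notations}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$. A function $\phi$ \emph{touches $w$ from below} at $z$ if $\phi$ is $C^2$ near $z$, $\phi\leq w$ near $z$, and $\phi(z)=w(z)$. For continuous $w$, the viscosity inequality $\Delta_\infty w\leq f(w)$ means that $\Delta_\infty\phi(z)\leq f(w(z))$ for all such $\phi$ and $z$. The reverse inequality is defined by touching from above, and a viscosity solution satisfies both.

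\section{Singular perturbation and positive supersolutions}\label{secpos}

The absorption in \eqref{Pe} vanishes at and below the level $\theta_\varepsilon:=\delta\varepsilon^\alpha/2$. Moving $u_\varepsilon$ slightly towards this level produces a strictly positive supersolution of the unpenalized equation.

\begin{proposition}\label{lift}
Let $u_\varepsilon\geq0$ be a viscosity solution of \eqref{Pe} and let $0<t<1$. Then $w:=(1-t)u_\varepsilon+t\theta_\varepsilon$ satisfies
\begin{equation}\label{super}
w>0\quad\mbox{and}\quad\Delta_\infty w\leq w^{-\gamma}\qquad\mbox{in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $w\geq t\theta_\varepsilon>0$. If $\phi$ touches $w$ from below at $z$, then $(\phi-t\theta_\varepsilon)/(1-t)$ touches $u_\varepsilon$ from below at $z$, so
$$
\Delta_\infty\phi(z)\leq(1-t)^3\,\mathcal B_\varepsilon(u_\varepsilon(z))\,u_\varepsilon(z)^{-\gamma}.
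$$
If $u_\varepsilon(z)\leq\theta_\varepsilon$, the right-hand side is zero. Otherwise $u_\varepsilon(z)\geq w(z)$, and it is at most $w(z)^{-\gamma}$.
\end{proof}

\begin{remark}\label{sign}
The hypothesis $u_\varepsilon\geq0$ always holds. Suppose $\min_{\overline\Omega}u_\varepsilon<0$ and fix $q\notin\overline\Omega$. For small $a>0$, the function $u_\varepsilon-a|\cdot-q|^2$ attains its minimum at a point $z$ where $u_\varepsilon(z)<0$. Since $\varphi\geq0$, we have $z\in\Omega$, and the equation gives $8a^3|z-q|^2\leq0$, which is false.
\end{remark}

\section{Sharp oscillation estimates via cones}\label{seccone}

Let $\psi$ be a positive $C^2$ function and $\Phi:=C_\alpha\psi^\alpha$. By the chain rule,
$$
\Delta_\infty\Phi=C_\alpha^3\alpha^3\,\psi^{3\alpha-4}\left((\alpha-1)|D\psi|^4+\psi\,\Delta_\infty\psi\right).
$$
By \eqref{alpha}, $3\alpha-4=-\alpha\gamma$ and $C_\alpha^3\alpha^3(\alpha-1)=C_\alpha^{-\gamma}$. Hence
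\begin{equation}\label{chain}
\Delta_\infty\Phi=\left(|D\psi|^4+\frac{\psi\,\Delta_\infty\psi}{\alpha-1}\right)\Phi^{-\gamma}.
\end{equation}

\begin{theorem}[Cone estimate]\label{conethm}
Let $w\in C(\Omega)$ satisfy \eqref{super}, and set $v:=(w/C_\alpha)^{1/\alpha}$. If $\overline{B_R(y)}\subset\Omega$, then
\begin{equation}\label{cone}
v(y)\leq v(x)+\max\left\{1,\frac{v(y)}{R}\right\}|x-y|\qquad\mbox{for all } x\in B_R(y).
\end{equation}
\end{theorem}

\begin{proof}
Fix $L>\max\{1,v(y)/R\}$. Let $\mu$ be the minimum of $v+L|\cdot-y|$ over $\overline{B_R(y)}$, attained at a point $z$. Since $\mu\leq v(y)<LR$ and $v>0$, the point $z$ is not on $\partial B_R(y)$.

Suppose $z\neq y$. The cone $\psi:=\mu-L|\cdot-y|$ lies below $v$, and $\psi(z)=v(z)>0$. Near $z$ it is therefore smooth and positive, with $|D\psi|=L$ and $\Delta_\infty\psi=0$. Thus $\Phi=C_\alpha\psi^\alpha$ touches $w$ from below at $z$, and \eqref{chain} and \eqref{super} give
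$$
L^4\,w(z)^{-\gamma}=\Delta_\infty\Phi(z)\leq w(z)^{-\gamma}.
$$
This contradicts $L>1$.

Hence $z=y$, that is, $v(y)\leq v(x)+L|x-y|$ for all $x\in B_R(y)$. Now let $L$ decrease to $\max\{1,v(y)/R\}$.
\end{proof}

\begin{remark}
The two uniform estimates of \cite[Section 3]{AS} follow at once. Letting $t\to0$ in Proposition \ref{lift}, we see that $v_\varepsilon:=(u_\varepsilon/C_\alpha)^{1/\alpha}$ satisfies \eqref{cone}. This is a Lipschitz estimate for $u_\varepsilon^{1/\alpha}$, in place of a H\"older one. If $B_{3\kappa}(x)\subset\Omega$ and $y\in B_\kappa(x)$, the choice $R=2\kappa$ gives $v_\varepsilon(y)\leq v_\varepsilon(x)+\max\{\kappa,v_\varepsilon(y)/2\}$, and so
$$
\sup_{B_\kappa(x)}u_\varepsilon\leq2^\alpha\max\{u_\varepsilon(x),\,C_\alpha\kappa^\alpha\}.
$$
\end{remark}

\section{Growth estimates for the limit problem}\label{seclimit}

From now on $u=\lim u_\varepsilon$ is a limit solution of \eqref{P0}. It is continuous, and nonnegative by Remark \ref{sign}. We set
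$$
v:=(u/C_\alpha)^{1/\alpha}.
$$

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{lift}, the functions $(1-\varepsilon)u_\varepsilon+\varepsilon\theta_\varepsilon$ satisfy \eqref{super} for $\varepsilon<1$, and they converge to $u$. Inequality \eqref{cone} is preserved under pointwise limits, so it holds for $v$.

Let $y\in B_R(x_0)$. Then $\overline{B_R(y)}\subset B_{2R}(x_0)\subset\Omega$ and $x_0\in B_R(y)$. Since $v(x_0)=0$, \eqref{cone} reads
$$
v(y)\leq\max\left\{1,\frac{v(y)}{R}\right\}|y-x_0|.
$$
If $v(y)>R$, this says $R\leq|y-x_0|$, which is false. So the maximum equals one, and
\begin{equation}\label{linear}
v(y)\leq|y-x_0|.
\end{equation}
Equivalently, $u(y)\leq C_\alpha|y-x_0|^\alpha$. This proves \eqref{growth} and the first bound in \eqref{C1}. As $\alpha>1$, it also shows that $u$ is differentiable at $x_0$ with $Du(x_0)=0$.

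Finally, suppose $Du(y)$ exists. If $u(y)=0$, then $y$ is a minimum point and $Du(y)=0$. If $u(y)>0$, then $v$ is differentiable at $y$, and $|Dv(y)|\leq1$ by \eqref{cone}, the maximum there being one. Hence $|Du(y)|\leq\alpha C_\alpha v(y)^{\alpha-1}$, and \eqref{linear} gives the second bound in \eqref{C1}.
\end{proof}

Lower bounds require the other half of the equation. On a compact subset of $\{u>0\}$ we have $\mathcal B_\varepsilon(u_\varepsilon)=1$ for small $\varepsilon$. A locally uniform limit of viscosity subsolutions of a continuous degenerate elliptic equation is again a subsolution \cite[Section 6]{CIL}. Therefore
\begin{equation}\label{sub}
\Delta_\infty u\geq u^{-\gamma}\qquad\mbox{in }\Omega\cap\{u>0\}.
\end{equation}
We test \eqref{sub} with a paraboloid, as is customary in the obstacle problem. Kim and Urbano \cite{KU} use the same device for a parabolic equation with singular absorption.

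\begin{proof}[Proof of Theorem \ref{nondeg}]
By continuity we may assume $u(x_0)>0$. Let $M:=\sup_{B_r(x_0)}u$ and $\Psi(x):=Mr^{-2}|x-x_0|^2$. The function $u-\Psi$ is positive at $x_0$ and nonpositive on $\partial B_r(x_0)$. It thus has a maximum point $z\in B_r(x_0)$, at which $0<u(z)\leq M$. By \eqref{sub},
$$
M^{-\gamma}\leq u(z)^{-\gamma}\leq\Delta_\infty\Psi(z)=8M^3r^{-6}|z-x_0|^2\leq8M^3r^{-4}.
$$
Hence $M\geq8^{-\frac1{3+\gamma}}r^\alpha\geq\frac12r^\alpha$.
\end{proof}

\section{Optimality at every free boundary point}\label{secopt}

Theorem \ref{nondeg} shows that the exponent in \eqref{growth} cannot be improved. We close by showing that the constant cannot be improved either. For the absorption $u_+^m$ with $0<m<3$, the corresponding fact is due to Chen and Jiang \cite{CJ}.

\begin{corollary}[Exact growth]
Under the hypotheses of Theorem \ref{mainthm},
$$
\sup_{B_r(x_0)}u=C_\alpha\,r^\alpha\qquad\mbox{for } 0<r\leq R.
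$$
\end{corollary}

\begin{proof}
Assume $x_0=0$ and put $\ell:=r^{-1}\sup_{B_r(0)}v>0$. In view of \eqref{growth}, it suffices to show that $\ell\geq1$. Fix $p>1$ and let $g(s):=\ell\,r^{1-p}s^p$.

The function $v-g(|\cdot|)$ vanishes at the origin and is nonpositive on $\partial B_r(0)$. It is positive somewhere in $B_r(0)$, because $g(s)=o(s)$ as $s\to0$, whereas $\sup_{B_s(0)}v\geq(2C_\alpha)^{-1/\alpha}s$ by Theorem \ref{nondeg}. So it attains a maximum $\mu>0$ at a point $z$ with $0<s:=|z|<r$.

With $\psi:=g(|\cdot|)+\mu$, the function $C_\alpha\psi^\alpha$ touches $u$ from above at $z$, and $u(z)>0$. From \eqref{sub} and \eqref{chain},
$$
1\leq g'(s)^4+\frac{v(z)\,g'(s)^2g''(s)}{\alpha-1}.
$$
Now $v(z)\leq s$ by \eqref{linear}, while $sg''(s)=(p-1)g'(s)$ and $0<g'(s)\leq p\ell$. Therefore
$$
1\leq(p\ell)^4+\frac{p-1}{\alpha-1}\,(p\ell)^3,
$$
and letting $p\to1$ gives $\ell\geq1$.
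\end{proof}

\end{document}
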